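\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
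\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title[Maximal diameter for quaternionic contact structures]{A maximal diameter theorem for quaternionic contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equality case in the Bonnet-Myers theorem of Barilari and Ivanov. A complete quaternionic contact manifold of dimension at least $11$ that satisfies their Ricci-type bound and has the largest possible sub-Riemannian diameter is the standard sphere. No further assumption on the torsion is needed. In dimension $7$ we prove the sharp bound, with rigidity, for qc-Einstein manifolds, which answers a question of Rizzi and Silveira. We also show that the natural seven-dimensional statement with torsion is false.
\end{abstract}

\maketitle
\tableofcontents

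\section{Introduction and main results}

By Myers' theorem \cite{My}, a complete Riemannian $d$-manifold with $\Ric\ge(d-1)\kappa>0$ has diameter at most $\pi/\sqrt\kappa$. By Cheng's theorem \cite{Ch}, only the round sphere attains this bound. The first statement has many sub-Riemannian counterparts (see Section \ref{s:lit}). Here we prove the second one for quaternionic contact structures.

Let $\D$ be a bracket-generating distribution with a metric $g$ on a smooth connected manifold $M$. The \emph{sub-Riemannian distance} $d(p,q)$ is the infimum of the lengths of the curves tangent to $\D$ that join $p$ to $q$. Completeness and diameter always refer to $d$. This distance dominates that of any Riemannian extension of $g$, so Cheng's theorem gives no information when its diameter is maximal.

\subsection{Quaternionic contact structure}
A \emph{quaternionic contact (qc) manifold} $(M,g,\mathbb Q)$ has dimension $4n+3$ and a distribution which is locally $\D=\ker(\eta_1,\eta_2,\eta_3)$. The bundle $\mathbb Q$ is locally spanned by orthogonal complex structures $I_1,I_2,I_3=I_1I_2$ of $\D$, and
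\[
d\eta_\alpha(X,Y)=2\omega_\alpha(X,Y),\qquad \omega_\alpha(X,Y):=g(I_\alpha X,Y),\qquad X,Y\in\D .
\]

\begin{example}[Quaternionic Hopf fibration]
On the unit sphere $\Sp^{4n+3}\subset\HH^{n+1}$, let $I_\alpha$ be left multiplication by $i,j,k$, let $\eta_\alpha=\la I_\alpha z,dz\ra$, and let $g$ be round. We call this the \emph{standard sphere}. It is 3-Sasakian and its diameter is $\pi$ \cite{BW}.
\end{example}

\begin{example}[Quaternionic Heisenberg group]\label{ex:H}
The flat model is $\HH^n\times\im\HH\ni(z,w)$, with $g=|dz|^2$ and $\eta_\alpha=\frac12dw_\alpha+\la I_\alpha z,dz\ra$.
\end{example}

\subsection{Biquard connection, torsion and curvature}
A qc manifold has a canonical complement $V$ of $\D$, spanned by the Reeb fields $\xi_\alpha$ dual to the $\eta_\alpha$. It also has a canonical connection $\nabla$, which preserves $\D$, $V$, $g$, $\mathbb Q$ and the identification $\xi_\alpha\mapsto I_\alpha$ \cite{Bi}. For $n=1$ the existence of the Reeb fields is, as usual, part of the definition \cite{Du}. We extend $g$ to $TM$ by declaring the $\xi_\alpha$ orthonormal and orthogonal to $\D$.

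Let $T$ and $R$ be the torsion and curvature of $\nabla$. The endomorphisms $T_\alpha=T(\xi_\alpha,\cdot)|_\D$ are encoded by two trace-free symmetric forms $T^0$ and $U$ on $\D$, with $U=0$ if $n=1$. We write $\Ric$ for the qc-Ricci tensor and $S=\tr\Ric/(8n(n+2))$. The structure is \emph{qc-Einstein} if $T^0=U=0$. A 3-Sasakian manifold is qc-Einstein with $S=2$. The formulas we use are listed in Appendix \ref{s:app}.

\subsection{Main results}
The inequality in our first theorem is the main result of \cite{BI}. The characterization of equality is new.

\begin{theorem}\label{t:1}
Let $(M,g,\mathbb Q)$ be a complete qc manifold of dimension $4n+3$, $n\ge2$. Suppose that, for some $\kappa>0$ and all unit $X\in\D$,
\begin{equation}\label{e:hyp}
\Ric(X,X)-\sum_{\alpha=1}^3R(X,I_\alpha X,I_\alpha X,X)\ge4(n-1)\kappa .
\end{equation}
Then $\operatorname{diam}M\le\pi/\sqrt\kappa$. Equality holds if and only if $(M,\kappa g,\mathbb Q)$ is isomorphic to the standard sphere.
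\end{theorem}

In terms of the torsion the statement is the following.

\begin{theorem}\label{t:2}
The conclusions of Theorem \ref{t:1} hold on every complete qc manifold with $n\ge2$ and
\begin{equation}\label{e:hyp2}
T^0+\frac{2(n-2)}{n-1}\,U+Sg\ge2\kappa g,\qquad\kappa>0 .
\end{equation}
\end{theorem}

\begin{remark}
We find that the left side of \eqref{e:hyp} equals $2(n-1)(T^0(X,X)+S)+4(n-2)U(X,X)$. In \cite[Theorem 2]{BI} the coefficient of $T^0$ is printed as $2n$, but it must vanish for $n=1$. The printed condition implies \eqref{e:hyp2}, as one sees by combining it with its average over $X,I_1X,I_2X,I_3X$. So Theorem \ref{t:2} covers it too.
\end{remark}

In dimension seven the left side of \eqref{e:hyp} is zero. Without torsion, the bound and its rigidity hold nevertheless.

\begin{theorem}\label{t:3}
Let $M$ be a complete seven-dimensional qc-Einstein manifold with $S=2\kappa>0$. Then $\operatorname{diam}M\le\pi/\sqrt\kappa$, with equality if and only if $(M,\kappa g,\mathbb Q)$ is isomorphic to the standard sphere.
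\end{theorem}

Thus \emph{every complete 3-Sasakian manifold has sub-Riemannian diameter at most $\pi$, and only the standard sphere has diameter $\pi$.} The inequality was posed as an open problem in \cite{RS}.

With torsion, the natural seven-dimensional form of \eqref{e:hyp2} is $T^0+Sg\ge2\kappa g$. It does not even imply compactness. Neither does a positive lower bound on $\Ric$, in any dimension.

\begin{theorem}\label{t:4}
For every $n\ge1$ there is a qc structure on $\Sp^1\times\Sp^{4n+2}$ with $\Ric>0$. For $n=1$ it also satisfies $T^0+Sg>0$. Its universal cover is complete and non-compact, and satisfies the same bounds uniformly.
\end{theorem}

\begin{remark}
We do not know whether a stronger pointwise condition, such as $2T^0+Sg\ge2\kappa g$, bounds the diameter in dimension seven.
\end{remark}

\subsection{Relation with previous literature}\label{s:lit}
Sharp sub-Riemannian diameter bounds were derived from the comparison theory of \cite{BR} for contact manifolds \cite{ABR}, for 3-Sasakian manifolds \cite{RS} and for qc manifolds \cite{BI}. They were later extended to H-type structures \cite{BGMR} and to more general ones \cite{Gr}. For 3-Sasakian seven-manifolds, \cite{RS} obtains the bound $\pi$ when certain sectional curvatures are at least $-1$, and \cite{BGMR} obtains a non-sharp bound from the Ricci curvature alone. Compactness of qc manifolds with integrable $V$, under Ricci and torsion bounds, is proved in \cite{Hl}. We know of no earlier treatment of the equality case for qc manifolds. The qc sphere theorem of \cite{IPV} concerns the first eigenvalue and assumes a different curvature bound.

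Our argument starts as the maximum principle proof of Cheng's theorem does (see \cite{Es}), with Bony's principle \cite{Bo} in place of the elliptic one. It cannot end in the same way. Even on the standard sphere, the shortest curves between antipodal points cover only a set of codimension three. The remaining problem is closer in spirit to the hemisphere rigidity of \cite{HW}, although our method is different. We also rely on the curvature identities of \cite{IMV,IV}.

\subsection{Structure of the paper}
Section \ref{s:ric} contains the Riccati equation. In Section \ref{s:sigma} we show that the shortest curves between two points at maximal distance fill a $4n$-dimensional set $\Sigma$. In Section \ref{s:second} we prove that the torsion vanishes on $\Sigma$. In Section \ref{s:proof} we propagate this to $M$ and prove Theorems \ref{t:1} and \ref{t:2}. Theorems \ref{t:3} and \ref{t:4} are proved in Section \ref{s:seven}. Appendix \ref{s:app} collects the auxiliary identities.

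\section{Curvature and the distance function}\label{s:ric}

In Sections \ref{s:ric}--\ref{s:proof} we assume $n\ge2$, rescale so that $\kappa=1$, and put $m=4(n-1)$.

\subsection{The curvature condition}
For a symmetric form $F$ on $\D$ let
\[
F_{[3]}=\tfrac14\Big(F+\sum_\alpha F(I_\alpha\cdot,I_\alpha\cdot)\Big),\qquad E[F]=F+\tfrac1m\big((\tr F)g-4F_{[3]}\big).
\]
We set
\[
L=\tfrac12T^0+U+\tfrac S4g,\qquad A=L-\tfrac12g,\qquad E=E[A]=\tfrac12T^0+\tfrac{n-2}{n-1}U+\tfrac{S-2}2g .
\]
Then $\tr E=2\tr A$, and $A=0$ means $T^0=U=0$ and $S=2$.

A unit vector $X\in\D$ gives an orthogonal splitting $\D=\R X\oplus\B\oplus\C$, where $\B=\operatorname{span}\{I_\alpha X\}$ and $\C=(\HH X)^\perp$. The letter $Y$ denotes a vector of $\C$, and $Y_1,\dots,Y_m$ an orthonormal basis of $\C$. Let $P=\frac1m\tr_\C A$. By Lemma \ref{l:W}, for $Z,Z'\in\HH X$,
\begin{equation}\label{e:trace}
\sum_iR(Y_i,Z,Z',Y_i)=m(g+E)(Z,Z'),\qquad E(Z,Z')=(A+Pg)(Z,Z').
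\end{equation}
Hence \eqref{e:hyp} and \eqref{e:hyp2} are both equivalent to $E\ge0$, which we assume from now on.

\subsection{The Riccati equation}
Let $r$ be a smooth function whose horizontal gradient $X$ has length one. Put
\[
v_\alpha=dr(\xi_\alpha),\quad I_v=\sum v_\alpha I_\alpha,\quad \cS Z=\nabla_ZX,\quad h=\tfrac1m\tr_\C\cS,\quad \sigma_\alpha=(\cS I_\alpha X)_\C .
\]
The skew part of the Hessian is $\nabla^2r(Z,Z')-\nabla^2r(Z',Z)=-dr(T(Z,Z'))$. It follows that $\cS+I_v$ is symmetric on $\D$, that $\nabla_XX=-2I_vX$, and that
\begin{equation}\label{e:dv}
(\nabla_Zv)_\alpha=g(\cS\xi_\alpha,Z)+g(T_\alpha Z,X)\quad(Z\in\D),\qquad(\nabla_Xv)_\alpha=-E(I_\alpha X,X).
\end{equation}
The Ricci identity reads
\begin{equation}\label{e:ricci}
(\nabla_Z\cS)Z'-(\nabla_{Z'}\cS)Z+\cS T(Z,Z')=R(Z,Z')X .
\end{equation}
Let $\cS_0$ be the trace-free symmetric part of the $\C\times\C$ block of $\cS$. The following is the Riccati form of the trace formula of \cite{BI}.

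\begin{lemma}\label{l:ric}
$Xh+h^2+1=-E(X,X)-|v|^2-\frac1m\big(|\cS_0|^2+\sum|\sigma_\alpha|^2\big)$.
\end{lemma}
\begin{proof}
The bundle $\C$ is parallel along $X$. By \eqref{e:ricci}, $(\nabla_X\cS)Y=-2\nabla_Y(I_vX)-\cS^2Y+R(X,Y)X$. Take the trace over $\C$ and use \eqref{e:trace}, together with $\tr_\C(I_\alpha\cS)=mv_\alpha$ and
$\tr_\C\cS^2=mh^2-m|v|^2+|\cS_0|^2+\sum|\sigma_\alpha|^2$.
\end{proof}

A qc distribution is fat, so it has no non-constant abnormal curves. Therefore $r_p=d(p,\cdot)$ is smooth near every interior point of a minimizer from $p$, and the minimizer is an integral curve of its horizontal gradient \cite[Chapters 8 and 11]{ABB}. Lemma \ref{l:ric} gives $X(\operatorname{arccot}h)\ge1$, with $\operatorname{arccot}$ valued in $(0,\pi)$. Hence $\operatorname{diam}M\le\pi$, the manifold is compact, and $h\le\cot r_p$ at smooth points.

\section{Geodesics of maximal length}\label{s:sigma}

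Assume now that $d(p,q)=\pi$. We write $s=\sin t$ and $c=\cos t$. For $x$ in the unit sphere $\Sp_p\subset\D_p$, let $t\mapsto\Phi(t,x)$ be the geodesic with initial velocity $x$ and $v(0)=0$. The notation of Section \ref{s:ric} refers to $r=r_p$.

\subsection{The set of minimizers}

\begin{proposition}\label{p:all}
The minimizers from $p$ to $q$ are exactly the curves $\Phi(\cdot,x)$, $x\in\Sp_p$. Along them
\begin{equation}\label{e:eq}
v=0,\qquad E(X,\cdot)=0,\qquad\cS Y=\cot t\;Y,\qquad\cS\B\subset\B .
\end{equation}
\end{proposition}
\begin{proof}
Let $\psi=r_p+r_q-\pi\ge0$, and let $\mathcal Z$ be its zero set in $M\setminus\{p,q\}$. Near $\mathcal Z$ both distances are smooth, and the spaces $\C$ that they define differ by $O(|d\psi|)$. Since $\cot r_p+\cot r_q\le0$ there,
\[
\tr_\C\nabla^2\psi\le m(h_p+h_q)+C|d\psi|\le C|d\psi| .
\]
On $\mathcal Z$ the left side is non-negative, so $h_p=\cot r_p$. Lemma \ref{l:ric} and $E\ge0$ then give \eqref{e:eq}. Thus the minimizers are the $\Phi(\cdot,x)$ with $x$ in a closed non-empty set $\Lambda\subset\Sp_p$.

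By Lemma \ref{l:bony}(b), a curve tangent to $\C$ that starts in $\mathcal Z$ stays in $\mathcal Z$. The function $r_p$ is constant on it. Joining its points to $p$, we get a variation through minimizers whose field satisfies $\nabla_tJ=\cS J+T(X,J)$. By \eqref{e:eq}, $J=sY$ with $Y\in\C$ parallel, and every such $Y$ occurs. Since $\nabla_tJ(0)=Y$, each vector of $\C_x=(\HH x)^\perp$ is the velocity at $x$ of a curve in $\Lambda$. The distribution $x\mapsto\C_x$ is bracket-generating on $\Sp_p$, because $n\ge2$. Lemma \ref{l:bony}(a) gives $\Lambda=\Sp_p$.
\end{proof}

Let $\Sigma=\Phi([0,\pi]\times\Sp_p)$. It is a smooth submanifold away from $p$ and $q$.

\subsection{Structural equations along $\Sigma$}
We mark objects of the standard sphere with the index $0$, so that $\Phi_0(t,x)=(c,sx)$. Fix a linear isomorphism of the qc structures at the two base points, and extend it by parallel transport in $t$. This identifies $\Phi^*TM$ with $\Phi_0^*T\Sp^{4n+3}$. We take $I_\alpha$ and $\xi_\alpha$ parallel in $t$, and put
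\[
\Gamma=\nabla-\nabla^0,\qquad\zeta_\alpha=\xi_\alpha+\cot t\;I_\alpha X .
\]
The form $\Gamma$ takes values in $\mathrm{sp}(n)\oplus\mathrm{sp}(1)$, and $\Gamma(X)=0$. We say that a symmetric form is \emph{supported on $\B$} if $X$ and $\C$ lie in its kernel.

\begin{lemma}\label{l:sigma}
The following hold on $\Sigma$.
\begin{itemize}
\item[(i)] $d\Phi=d\Phi_0$. Explicitly, $d\Phi(Y)=sY$ and $d\Phi(I_\alpha x)=s^2\zeta_\alpha$.
\item[(ii)] $\Gamma(Y)=0$, $\nabla_YI_\alpha=0$, and $\cS\zeta_\alpha=(\cot^2t-1)I_\alpha X+T_\alpha X$.
\item[(iii)] $A$ is supported on $\B$, and $R(I_\beta X,Y,X,I_\alpha X)=0$.
\item[(iv)] If $A=0$ on $\Sigma$, then $\Gamma=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We have already seen that $d\Phi(Y)=sY$. So $\Phi^*\eta_\alpha$ vanishes on $\partial_t$ and on $\C_x$, and its differential equals $2s^2\omega_\alpha$ on $\C_x$. Hence $\Phi^*\eta_\alpha=s^2\la I_\alpha x,dx\ra$.

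Now take the vertical part of the structure equation $d^\nabla(d\Phi)=T(d\Phi,d\Phi)$. On $(\partial_t,I_\alpha x)$ it shows that the $\B$-component of $d\Phi(I_\alpha x)$ is $scI_\alpha X$. On $(Y,I_\alpha x)$, its $\xi_\alpha$-component shows that $d\Phi(I_\alpha x)\perp\C$, and the other components then give $\nabla_Y\xi_\alpha=0$. Finally $d\Phi(I_\alpha x)\perp X$, because $r_p\circ\Phi=t$ and $v=0$. This proves (i).

Subtracting the structure equations of the two manifolds, we obtain
\begin{equation}\label{e:str}
\Gamma(J)J'-\Gamma(J')J=(T-T_0)(J,J'),\qquad J,J'\in T\Sigma .
\end{equation}
With $J'=X$ this gives $\Gamma(Y)X=0$ and $\Gamma(\zeta_\alpha)X=T_\alpha X$. So $\Gamma(Y)\in\mathrm{sp}(n)$ kills $\HH X$. It is skew on $\C$ and satisfies $\Gamma(Y)Y'=\Gamma(Y')Y$, hence it vanishes. Since $\nabla^0_{\zeta_\alpha}X=(\cot^2t-1)I_\alpha X$, we get (ii).

Next, \eqref{e:str} gives $\Gamma(\zeta_\alpha)Y=T_\alpha Y$. Thus the $\C\times\C$ block of $T_\alpha$ lies in $\mathrm{sp}(n-1)\oplus\mathrm{sp}(1)$. By \eqref{e:tor}, $T^0=0$ and $U=\mu g$ on $\C\times\C$ for some function $\mu$, and the $\mathrm{sp}(1)$-part of $\Gamma(\zeta_\alpha)$ is $\mu I_\alpha$. The vertical part of \eqref{e:str} on $(\zeta_1,\zeta_2)$ reads $4\mu=2-S$. Therefore $A=0$ on $\C\times\C$.

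By (ii), $R(X,Y)=R_0(X,Y)$. In particular $\rho_\alpha(X,Y)=0$, which by \eqref{e:rho} means $A(I_\alpha X,Y)=A(X,I_\alpha Y)$. Lemma \ref{l:alg} shows that $A$ is supported on $\B$. So $L$ and $T^0$ are invariant under the reflection in $\HH X$, and by Lemma \ref{l:W} the tensors $R$ and $W$ agree when exactly one argument is in $\C$ and the others are in $\HH X$. Hence
\[
R(I_\beta X,Y,X,I_\alpha X)=-R(X,I_\beta Y,X,I_\alpha X)=-R_0(X,I_\beta Y,X,I_\alpha X)=0 .
\]
If $A=0$, then $\Gamma(\zeta_\alpha)\in\mathrm{sp}(n)$ kills both $X$ and $\C$. This gives (iv).
\end{proof}

\section{Vanishing of the torsion along $\Sigma$}\label{s:second}

We expand the inequality $E\ge0$ to second order in the directions normal to $\Sigma$.

\subsection{The normal Jacobi equation}
On $\Sigma$ define the $3\times3$ matrices
\begin{gather*}
\sA_{\alpha\beta}=A(I_\alpha X,I_\beta X),\qquad\sH_{\alpha\beta}=g(\cS I_\alpha X,I_\beta X),\\
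\Theta_{\alpha\beta}=R(I_\alpha X,X,X,I_\beta X)+2g(T_\alpha X,I_\beta X)-2\sA_{\alpha\beta}-4\delta_{\alpha\beta},\\
\sB=\sH-2\cot t,\qquad\sN=\sA+s^{-2}+\cot t\;\sB,\qquad\sQ=\dot\sA-\cot t\;\Theta .
\end{gather*}
The matrices $\sA$ and $\Theta$ are smooth on $[0,\pi]\times\Sp_p$. The matrix $\sB$ is smooth and symmetric for $0<t<\pi$. Since $P=0$ on $\Sigma$, the matrix $\sA$ is the $\B\times\B$ block of $E$, so $\sA\ge0$.

Extend the $I_\alpha$ off $\Sigma$. Choose functions $u=(u_1,u_2,u_3)$ vanishing on $\Sigma$, with $du_\alpha(I_\beta X)=\delta_{\alpha\beta}$ there. We write $\simeq$ for equality modulo $O(|u|^2)$.

\begin{lemma}\label{l:first}
We have
\[
Xu\simeq\sB u,\qquad Yu\simeq0,\qquad v\simeq-\sN u,\qquad g(\sigma_\alpha,Y)\simeq((Y\sB)u)_\alpha .
\]
Moreover
\begin{equation}\label{e:B}
\dot\sB+\sB^2=2s^{-2}-\Theta,\qquad\tr\Theta=\tr\sA .
\end{equation}
\end{lemma}
\begin{proof}
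All computations take place on $\Sigma$, where $du_\alpha(\xi_\beta)=-\cot t\;\delta_{\alpha\beta}$. The first two relations follow from $[I_\beta X,X]=\cS I_\beta X+2\xi_\beta$ and $[I_\beta X,Y]\in\C$.

By Lemma \ref{l:sigma}(ii),
\[
\cS\xi_\beta=(\cot^2t-1)I_\beta X+T_\beta X-\cot t\;\cS I_\beta X .
\]
By \eqref{e:tor} and Lemma \ref{l:sigma}(iii), $g(T_\beta X,I_\alpha X)+g(T_\beta I_\alpha X,X)=-\sA_{\alpha\beta}$. So \eqref{e:dv} gives $dv_\beta(I_\alpha X)=-\sN_{\alpha\beta}$.

Since $g(\sigma_\alpha,Y)=g(\cS Y,I_\alpha X)$, its derivative along $I_\beta X$ is $g((\nabla_{I_\beta X}\cS)Y,I_\alpha X)$. By \eqref{e:ricci} and Lemma \ref{l:sigma}(ii)--(iii), this equals $Y\sH_{\alpha\beta}$.

Now apply \eqref{e:ricci} to $(X,I_\alpha X)$:
\[
\dot\sH_{\alpha\beta}=(2\sN-\sH^2)_{\alpha\beta}-2g(\cS\xi_\alpha,I_\beta X)-R(I_\alpha X,X,X,I_\beta X).
\]
Substituting $\cS\xi_\alpha$ gives the first identity in \eqref{e:B}.

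Finally let $a=\tr\sA$. Since $A$ is supported on $\B$, we have $S=2+\frac an$, $T^0(X,X)=-\frac a2$ and $U(X,X)=\frac{n-1}{4n}a$. By \eqref{e:trace}, \eqref{e:Ric} and \eqref{e:tor},
\begin{align*}
\sum_\alpha R(I_\alpha X,X,X,I_\alpha X)&=\Ric(X,X)-m=12+\big(\tfrac52+\tfrac3{2n}\big)a,\\
\sum_\alpha g(T_\alpha X,I_\alpha X)&=(T^0+3U)(X,X)=\big(\tfrac14-\tfrac3{4n}\big)a .
\end{align*}
Hence $\tr\Theta=a$.
\end{proof}

\subsection{The second order inequality}
Let $\Delta$ be the standard sub-Laplacian of the distribution $\C_x$ on $\Sp_p$. It is symmetric for the round measure. In the rest of this section $\partial_i$ denotes differentiation on $\Sp_p$ along an orthonormal basis of $\C_x$.

\begin{lemma}\label{l:Q}
For $0<t<\pi$ and all $u,u'\in\R^3$, the quantity
\begin{multline*}
\cQ(u,u')=\big\la\big(\partial_t(s^2\sQ)+\tfrac1m\Delta\Theta-\Theta\big)u,u\big\ra-2s^2\la\sA u,(\Theta+\sA)u\ra\\
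+4s^2\la\sQ u,u'\ra+2s^2\la\sA u',u'\ra
\end{multline*}
is non-negative.
\end{lemma}
\begin{proof}
Differentiate $mh=\tr_\C\cS$ along $I_\alpha X$ and use \eqref{e:ricci} and \eqref{e:trace}. The quantities $v$, $\sigma$, $\cS_0$, $h-\cot r$ and $\nabla_YI_\alpha$ are $O(|u|)$, so their products can be dropped. We get
\begin{align*}
m\,(I_\alpha X)h&\simeq\sum_ig\big(\nabla_{Y_i}(\cS I_\alpha X)-\cS I_\alpha\cS Y_i,\,Y_i\big)-mE(I_\alpha X,X)\\
&\simeq\sum_ig(\nabla_{Y_i}\sigma_\alpha,Y_i)+m(\sH v-2\cot t\;v+Xv)_\alpha .
\end{align*}
By Lemma \ref{l:first} and $\Gamma(Y)=0$, the last sum is $s^{-2}((\Delta\sB)u)_\alpha$ to this order. Write $D\mathsf F=\dot{\mathsf F}+\sB\mathsf F+\mathsf F\sB$ for a matrix $\mathsf F$. Since $(I_\alpha X)r=0$, we find
\[
h=\cot r+\tfrac12\la\sM u,u\ra+O(|u|^3),\qquad s^2\sM=\tfrac1m\Delta\sB-s^2D\sN .
\]
Insert this in Lemma \ref{l:ric}. Modulo $O(|u|^3)$,
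\[
2s^2E(X,X)\le-\la D(s^2\sM)u,u\ra-2s^2|\sN u|^2-\tfrac2m\sum_i|(\partial_i\sB)u|^2 .
\]
By \eqref{e:B}, $D\Delta\sB=-\Delta\Theta-2\sum(\partial_i\sB)^2$. So the right side equals
\begin{equation}\label{e:rhs}
\tfrac1m\la(\Delta\Theta)u,u\ra+\la D(s^2D\sN)u,u\ra-2s^2|\sN u|^2 .
\end{equation}

To evaluate \eqref{e:rhs}, let $u(t)$ solve $\dot u=\sB u$, so that $\ddot u=(2s^{-2}-\Theta)u$. Then $\sN u=(\sA+s^{-2})u+\cot t\;\dot u$, and
\[
\la(D\sN)u,u\ra=\partial_t\la\sN u,u\ra=\la\sQ u,u\ra+\la(2\sA+s^{-2})u,\dot u\ra+\cot t\;|\dot u|^2 .
\]
Multiplying by $s^2$ and differentiating once more shows that \eqref{e:rhs} is $\cQ(u,\sB u)$.

By \eqref{e:dv} and \eqref{e:B}, $E(I_\alpha X,X)\simeq((\dot\sN+\sN\sB)u)_\alpha=((\sQ+\sA\sB)u)_\alpha$. Put $b=u'-\sB u$ and $Z=X+\sum b_\alpha I_\alpha X$. Modulo terms of third order in $(u,u')$,
\[
0\le2s^2E(Z,Z)\le\cQ(u,\sB u)+4s^2\la(\sQ+\sA\sB)u,b\ra+2s^2\la\sA b,b\ra=\cQ(u,u').\qedhere
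\]
\end{proof}

\subsection{A test field}
The term $\la\sA u,\Theta u\ra$ in $\cQ$ has no sign. We remove it by letting the test field depend on $\Theta$.

\begin{proposition}\label{p:zero}
On $\Sigma$ we have $A=0$ and $\nabla A=0$.
\end{proposition}
\begin{proof}
Let $\sL=-\partial_t^2+2s^{-2}-\Theta$ on $[\eps,\pi-\eps]$, with Dirichlet conditions. By \eqref{e:B}, $\int\la\sL y,y\ra\,dt=\int|\dot y-\sB y|^2dt$, so $\sL$ is positive definite. Fix $e\in\R^3$, let $y(t,x)$ solve $\sL y=\Theta e$, and put $u=e+y$. Then
\[
\ddot u+\Theta u=2s^{-2}y,\qquad\sL(\partial_iy)=(\partial_i\Theta)u .
\]
Integrating by parts on $\Sp_p$ and using the second identity,
\begin{equation}\label{e:lap}
\iint\la(\Delta\Theta)u,u\ra=-2\sum_i\iint\la\sL\partial_iy,\partial_iy\ra\le0 .
\end{equation}
The first identity and the definition of $\sQ$ give
\begin{multline*}
\cQ(u,\dot u)-\tfrac1m\la(\Delta\Theta)u,u\ra=\partial_t\big[s^2\la\sQ u,u\ra+2s^2\la\sA u,\dot y\ra\big]-\la\Theta u,e\ra\\
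-\la\Theta u,y+2sc\,\dot y\ra-4\la\sA u,y+sc\,\dot y\ra-2s^2|\sA u|^2 .
\end{multline*}
The sum of the last two terms is at most $2s^{-2}|y+sc\,\dot y|^2$. Since $\Theta u=2s^{-2}y-\ddot y$, we have the pointwise identity
\[
2s^{-2}|y+sc\,\dot y|^2-\la\Theta u,y+2sc\,\dot y\ra=\partial_t\big[sc|\dot y|^2+\la y,\dot y\ra\big].
\]
Also $\la\Theta u,e\ra=\la\Theta e,e\ra+\la\sL y,y\ra$. Integrate, using $\cQ\ge0$, \eqref{e:lap} and $\sL>0$:
\[
\iint\la\Theta e,e\ra\le\int_{\Sp_p}\Big[s^2\la\sQ e,e\ra+2s^2\la\sA e,\dot y\ra+sc|\dot y|^2\Big]_{t=\eps}^{t=\pi-\eps}.
\]
At both ends the term $sc|\dot y|^2$ contributes with a negative sign, and it absorbs the mixed term up to $O(\eps^3)$. Moreover $s^2\sQ=O(\eps)$ there. So the right side is at most $C\eps$.

Let $\eps\to0$ and sum over a basis of vectors $e$. By \eqref{e:B} we get $\iint\tr\sA\le0$. As $\sA\ge0$, it follows that $A=0$ on $\Sigma$. Then $E\ge0$ vanishes on $\Sigma$, so $\nabla E=0$ there. By Lemma \ref{l:nablaA} the horizontal derivatives of $A$ vanish on $\Sigma$. Finally $\D+T\Sigma=TM$ along $\Sigma\setminus\{p,q\}$.
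\end{proof}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:proof}

\subsection{Comparison with the sphere}
For $\rho<\pi$ let $\cP_\rho=[0,\frac\pi2]\times\Sp_p\times\{e\in\R^3:|e|\le\rho\}$. Let $\Psi(t,x,e)$ be the endpoint of the $\nabla$-geodesic that starts at $\Phi(t,x)$ with velocity $\xi_e=\sum e_\alpha\xi_\alpha$. This curve is vertical. On the sphere,
\[
\Psi_0(t,x,e)=\exp(e)\cdot(c,sx)\in\HH\times\HH^n .
\]
The map $\Psi_0$ is injective for $0<t<\pi/2$, and $sc\,(d\Psi_0)^{-1}$ is smooth on $\cP_\rho$.

By Lemma \ref{l:sigma}(i), $V$ is tangent to the compact submanifold $\Phi(\frac\pi2,\Sp_p)$. So $\Psi$ maps $\{t=\pi/2\}$ into it, and Proposition \ref{p:zero} gives
\begin{equation}\label{e:bdry}
A\circ\Psi=0\quad\text{for }t=\pi/2 .
\end{equation}

Extend $X$, $\B$, $\C$ and the identification of the two tangent bundles by parallel transport along the rays $\lambda\mapsto(t,x,\lambda e)$. Put $\theta=d\Psi-d\Psi_0$ and $\Gamma=\nabla-\nabla^0$. Both vanish at $e=0$, by Lemma \ref{l:sigma} and Proposition \ref{p:zero}. Let $J$ be the field of a variation through rays and $J_0=d\Psi_0J$. Since $R_0(\xi_e,\cdot)=0$, the structure equations give
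\begin{equation}\label{e:ode}
\begin{aligned}
\nabla_\lambda(\theta J)&=\Gamma(J)\xi_e+T(\xi_e,\theta J)+(T-T_0)(\xi_e,J_0),\\
\nabla_\lambda(\Gamma(J))&=R(\xi_e,\theta J)+R(\xi_e,J_0).
\end{aligned}
\end{equation}
The source terms are estimated by \eqref{e:vert}.

We regard tensors on $M$, composed with $\Psi$, as tensors on the sphere. For any such tensor $F$,
\begin{equation}\label{e:diff}
\nabla^0_ZF-\nabla_ZF=\nabla_{\theta Z}F-\Gamma(Z)\cdot F .
\end{equation}
The Bianchi identities of Lemma \ref{l:bianchi} say that the expressions
\[
\mathcal E_1=\sum_i\big[(\nabla^0_XA)(Y_i,Y_i)-(\nabla^0_{Y_i}A)(Y_i,X)\big],\qquad\mathcal E_2=(\Div^0A)(X)
\]
vanish when $\nabla^0$ is replaced by $\nabla$. So they are controlled by \eqref{e:diff}.

Let a bar denote the average over $\mathrm{Sp}(n)$, which acts transitively on $x$. The invariant tensor $\bar A$ has no $\HH X\times\C$ block, and equals $\bar Pg$ on $\C$. Write $\bar A=A'+A''$, where $A''$ is the $\B\times\B$ block, and let $a=\tr A''$. By \eqref{e:trace}, $A'$ is a linear expression in $\bar P$ and $\bar E(X,\cdot)$.

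\begin{lemma}\label{l:avg}
For $0<t<\pi/2$,
\begin{align}
\partial_t(s^2\bar P)&=sc\,\bar E(X,X)+\tfrac{s^2}m\,\bar{\mathcal E}_1,\label{e:M1}\\
\partial_t\Big(\frac{c\,a}{s^2}\Big)&=\frac c{ms^2}\big((\Div^0A')(X)-\bar{\mathcal E}_2\big).\label{e:M2}
\end{align}
\end{lemma}
\begin{proof}
On the sphere we have $X=\partial_t$, $\nabla^0_XX=0$, $\nabla^0_YX=\cot t\;Y$ and $\nabla^0_{I_\alpha X}X=(\cot t-\tan t)I_\alpha X$. Hence
\[
\bar{\mathcal E}_1=m\,\partial_t\bar P-m\cot t\;(\bar A(X,X)-\bar P).
\]
Together with $\bar A(X,X)=\bar E(X,X)-\bar P$, this is \eqref{e:M1}.

The form $A''_{[3]}$ is $\frac a4g$ on $\HH X$ and has $\C$ in its kernel. Therefore $(\dv^0A'')(X)=(\tan t-\cot t)a$ and $(\dv^0A''_{[3]})(X)=\frac14(\dot a+ma\cot t)$. So
\[
(\Div^0A'')(X)=-m\big(\dot a-(2\cot t+\tan t)a\big),
\]
which gives \eqref{e:M2}.
\end{proof}

Integrating \eqref{e:M1} in $t$ and using \eqref{e:bdry}, we obtain for every $e$
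\begin{equation}\label{e:int}
\int_0^{\pi/2}sc\,\bar E(X,X)\,dt=-\frac1m\int_0^{\pi/2}s^2\bar{\mathcal E}_1\,dt .
\end{equation}
Here $s^2\bar{\mathcal E}_1$ is smooth on $\cP_\rho$, by \eqref{e:M1}. The integrand on the left is non-negative.

\subsection{Vanishing to infinite order}

\begin{proposition}\label{p:inf}
The tensor $A\circ\Psi$ vanishes to infinite order at $e=0$.
\end{proposition}
\begin{proof}
Write $O_j$ for a quantity whose Taylor coefficients in $e$ of degree less than $j$ vanish for $0<t<\pi/2$. In this range $\Psi$ is a local diffeomorphism near $e=0$. We know that $A=O_2$. Suppose that $A=O_k$ with $k\ge2$. We shall prove that $A=O_{k+1}$.

We have $\nabla A=O_{k-1}$. If $J$ is $\partial_t$, or a variation of $x$ in $\C_x$, then $J_0$ is horizontal along the whole ray. So \eqref{e:ode} and \eqref{e:vert} give
\begin{equation}\label{e:orders}
\Gamma(Z)=O_k,\quad\theta Z=O_{k+1}\quad(Z\in\R X\oplus\C),\qquad\Gamma=O_1,\quad\theta=O_2 .
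\end{equation}

\emph{Step 1.} By \eqref{e:diff} and \eqref{e:orders}, $\mathcal E_1=O_{2k}$, which is $O_{k+2}$. The lowest Taylor term of $E(X,X)$ is non-negative, so \eqref{e:int} gives $E(X,X)=O_{k+2}$. Since $E\ge0$, the Cauchy-Schwarz inequality gives $E(X,\cdot)=O_{k+1}$.

\emph{Step 2.} We claim that $A(X,\cdot)$ and $A(Y,\cdot)$ are $O_{k+1}$. We compute modulo $O_k$, with the forms $a_\alpha$, $\mu_{\alpha\beta}$, $\varphi_\alpha$ of Appendix \ref{s:bianchi}. The vectors $X$ and $Y$ are tangent to $\Sigma$ at $e=0$, so $\nabla_XA\equiv\nabla_YA\equiv0$.

Formula \eqref{e:mu}, applied with a quaternionic line in $\C$, shows that $\mu_{\alpha\beta}\equiv0$ on $\HH X$. Identity \eqref{e:drho} on $(I_1Y,I_2Y,I_3Y)$ gives $\sum_\beta\mu_{\alpha\beta}(I_\beta Y)\equiv0$. Insert \eqref{e:mu} for the line $\HH X$, and replace $Y$ by $I_\alpha Y$. With $d_i=\varphi_i(I_iY)$ we get $d_i\equiv2d_j+2d_k$ for every cyclic permutation $(i,j,k)$. So all $d_i$ vanish, and $\mu_{\alpha\beta}\equiv0$ on $\C$ as well.

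Now \eqref{e:drho} shows that $\nabla_{I_\beta X}a_\alpha\equiv0$ on $\R X\oplus\C$. Let $F$ be the Taylor term of degree $k-1$ of $\nabla_{I_\beta X}A$. Then
\[
F(I_\alpha X,Y)=F(X,I_\alpha Y),\qquad F(I_\alpha Y,Y')=F(Y,I_\alpha Y').
\]
Thus the $\C\times\C$ block of $F$ anticommutes with $I_1$, $I_2$ and $I_1I_2$, so it is zero. By Step 1, $E[F](X,\cdot)=0$. Lemma \ref{l:alg} shows that $F$ is supported on $\B$. Since $\zeta_\beta$ is tangent to $\Sigma$, the form $F$ is $-\tan t$ times the $e_\beta$-derivative of the degree $k$ term of $A$. The claim follows.

\emph{Step 3.} When \eqref{e:diff} is inserted in $\mathcal E_1$, every occurrence of $A$ or $\nabla A$ has $X$ or some $Y_i$ among the two arguments of $A$. By Step 2, $\mathcal E_1=O_{2k+1}$, which is $O_{k+3}$. Then \eqref{e:int} and \eqref{e:M1} show that $E(X,X)$ and $\bar P$ are $O_{k+3}$. Hence $E(X,\cdot)$ and $A'$ are $O_{k+2}$.

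Also $\mathcal E_2=O_{k+1}$, by \eqref{e:diff} and \eqref{e:orders}. So \eqref{e:M2} shows that the degree $k$ term of $ca/s^2$ does not depend on $t$. It vanishes at $t=\pi/2$, hence $a=O_{k+1}$. The average of $\tr E=2\tr A\ge0$ is therefore $O_{k+1}$, and so $E=O_{k+1}$. By Lemma \ref{l:nablaA} the horizontal derivatives of $A$ are $O_k$. Since $\D+T\Sigma=TM$, we conclude that $A=O_{k+1}$.
\end{proof}

\subsection{Unique continuation}

\begin{proposition}\label{p:uc}
We have $A\circ\Psi=0$, $\theta=0$ and $\Gamma=0$ for all $|e|<\pi$.
\end{proposition}
\begin{proof}
Let $\rho_0$ be the supremum of the $\rho<\pi$ such that $A$, $\nabla A$ and $\nabla^2A$ vanish on $\Psi(\cP_\rho)$. By \eqref{e:ode} it suffices to prove that $\rho_0=\pi$. Suppose not, and put
\[
\delta(\eps)=\sup_{\Psi(\cP_{\rho_0+\eps})}\big(|A|+|\nabla A|+|\nabla^2A|\big)>0\qquad(\eps>0).
\]
Then $\delta(\eps)=O(\eps^N)$ for every $N$. For $\rho_0=0$ this is Proposition \ref{p:inf}. For $\rho_0>0$ it holds because the three tensors, composed with $\Psi$, are smooth and vanish on $\cP_{\rho_0}$.

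Say that a smooth function $f$ has \emph{order $\nu$} if $\sup_{\cP_{\rho_0+\eps}}|f|=O(\delta^{\nu'})$ as $\eps\to0$, for all $\nu'<\nu$. By Taylor's formula and the equivalence of norms on polynomials, on $\cP_{\rho_0+\eps}$ we have
\[
\sup|\partial f|\le C_N\big(\ell^{-1}\sup|f|+\ell^N\big),\qquad\sup|f|\le C_N\big(\ell^{-4n-3}\|f\|_{L^1}+\ell^N\big)
\]
for $0<\ell\le\eps$ and all $N$. We may take for $\ell$ any small positive power of $\delta$. So differentiation preserves the order, and the order can be measured in $L^1$. Since $\sup|f|\le C\sup|\partial_t(scf)|$, the functions $f$ and $scf$ have the same order. We can therefore extend the notion to functions $(sc)^{-j}f$ with $f$ smooth, and $\nabla^0$ preserves it.

By \eqref{e:ode} and \eqref{e:vert}, $\theta$ and $\Gamma$ have order $1$. So the difference \eqref{e:diff} has order $2$ for $F=A$, $E$ and $\nabla A$. In particular $\mathcal E_1$ and $\mathcal E_2$ have order $2$.

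By \eqref{e:int} and positivity, $E(X,X)$ has order $2$. By \eqref{e:M1}, so does $\bar P$. The inequality $|E(X,\cdot)|^2\le|E|\,E(X,X)$ shows that $A'$ has order $3/2$. Integrating \eqref{e:M2} from $t=\pi/2$, we find that $a$ has order $3/2$. By positivity again, $E$ has order $3/2$, and hence so does $\nabla E$.

By Lemma \ref{l:nablaA}, $\nabla_XA$ has order $3/2$, and hence so does $\nabla^0_XA$. Integrating in $t$ and using \eqref{e:bdry}, we see that $A$ has order $3/2$. By \eqref{e:diff} the same is true of $\nabla A$ and $\nabla^2A$. Thus $\delta=O(\delta^{5/4})$. This is impossible, since $\delta>0$ and $\delta\to0$.
\end{proof}

\subsection{Conclusion}\label{s:concl}
By Proposition \ref{p:uc}, $\Psi\circ\Psi_0^{-1}$ is a local isomorphism of qc structures, and a local isometry of the extended Riemannian metrics. It is defined on the complement $\Omega$ of the three great spheres $\{\im z_0=0\}$ and $\{z_0=0\}$ and $\{z'=0\}$, where $(z_0,z')\in\HH\times\HH^n$.

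These spheres have codimension at least three. So $\Omega$ is connected, and almost every great circle through a point of $\Omega$ stays in $\Omega$. The images of these circles are complete Riemannian geodesics through one point of $M$, with a dense set of initial directions. Hence the image of $\Omega$ is dense, and $M$ has constant Riemannian curvature $1$. The map therefore extends to a Riemannian covering $\Sp^{4n+3}\to M$, which preserves the qc structure by continuity.

Let $\tilde p$ lie over $p$. Every point over $q$ is at distance at least $\pi$ from $\tilde p$. A minimizer of length $\pi$ in the sphere has $v=0$, so it is half of a great circle. Thus $-\tilde p$ is the only point over $q$, and the covering is an isomorphism. Conversely, the standard sphere has diameter $\pi$. Since \eqref{e:hyp} and \eqref{e:hyp2} are equivalent, Theorems \ref{t:1} and \ref{t:2} are proved. \qed

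\section{Proof of Theorems \ref{t:3} and \ref{t:4}}\label{s:seven}

\subsection{The index form in dimension seven}
Let $M$ be as in Theorem \ref{t:3}, with $\kappa=1$. We first pass to the universal cover, which is 3-Sasakian \cite{IMV,IMV2}. It has global Reeb fields with
\[
\nabla_X\xi_\alpha=0,\qquad\nabla_{\xi_w}\xi_v=-2\xi_{w\times v},\qquad d\eta_i=2\omega_i+2\eta_j\wedge\eta_k,
\]
and $R(\xi,\cdot)=0$. Identify $\R^3$ with $\im\HH$, acting on $\D$ through the $I_\alpha$. A unit speed geodesic has constant $v$, and its velocity satisfies $\nabla_tX=-2vX$.

Let $y:[0,\ell]\to\R^3$ vanish together with $\dot y$ at both ends. The field
\[
J=(\dot y-2\la v,y\ra)X+2\xi_y
\]
satisfies the linearized horizontality condition, and $\nabla_tJ_\D\perp X$. There are no abnormal curves, so $J$ comes from a horizontal variation with fixed endpoints.

The geodesic is critical for $\int\frac12|\dot\gamma_\D|^2+\sum v_\alpha\eta_\alpha(\dot\gamma)$ among all curves with the same endpoints. The second variation of the length is the Hessian of this functional on $J$, namely
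\[
\mathcal I(y)=\int|\nabla_tJ_\D|^2+2g(\nabla_tJ_\D,vJ_\D)-R(J_\D,X,X,J_\D)-8\la v\times y,\dot y\ra\;dt .
\]
We have $\nabla_tJ_\D=(\ddot y+2v\times\dot y+4\la v,y\ra v)X$. By Lemma \ref{l:W} and one integration by parts,
\begin{multline}\label{e:index}
\mathcal I(y)=\int\la\ddot y+2v\times\dot y,\ \ddot y+4v\times\dot y\ra-4\la v,\dot y\ra^2-4|\dot y|^2\\
-8\la v\times y,\dot y\ra-W(\dot yX,X,X,\dot yX)\;dt .
\end{multline}

\subsection{Proof of Theorem \ref{t:3}}
\emph{The bound.} Rotate the frame so that $v=|v|i$. For a complex function $\phi$, consider the four fields $y_\mathbf u=\im(\phi\mathbf u)$, with $\mathbf u\in\{1,i,j,k\}$. They satisfy $\sum\dot y_\mathbf u\otimes\dot y_\mathbf u=|\dot\phi|^2\,\mathrm{Id}$. As $W$ is trace-free, it drops out of the sum of the index forms. By Plancherel's formula,
\[
\sum_\mathbf u\mathcal I(y_\mathbf u)=\frac1{2\pi}\int_\R\big(3\omega^2(\omega+2|v|)^2-12\omega^2-16|v|\omega\big)\,|\hat\phi(\omega)|^2\,d\omega .
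\]
Take $\ell=\pi$ and $\phi=f(t)e^{-i(2-\eps)|v|t}$ with $f=\sin^2t$. Using $\int f^2=\frac{3\pi}8$, $\int\dot f^2=\frac\pi2$ and $\int\ddot f^2=2\pi$, we find
\begin{equation}\label{e:sum}
\sum_\mathbf u\mathcal I(y_\mathbf u)=-6\pi\eps|v|^2+O(\eps^2).
\end{equation}
So a geodesic that minimizes on $[0,\pi]$ has $v=0$. If $v=0$ and $\ell>\pi$, the choice $\phi=\sin^2(\pi t/\ell)$ gives a negative sum. Hence the diameter is at most $\pi$.

\emph{The equality case.} Let $d(p,q)=\pi$, and define $\psi$, $\mathcal Z$ and $\Lambda\subset\Sp_p$ as in the proof of Proposition \ref{p:all}. Let $N=\mathcal Z\cap\{r_p=\pi/2\}$, which is homeomorphic to $\Lambda$.

For $z$ near $N$, prolong the minimizer from $p$ to $z$ to a geodesic $\gamma_z$ of length $\pi$. Let $J_\mathbf u$ be the fields along $\gamma_z$ given by $y_\mathbf u=\im(\sin^2t\;e^{-2tv}\mathbf u)$, and let $K_\mathbf u(z)$ be their values at $z$. The $K_\mathbf u$ are smooth vector fields, and $K_\mathbf ur_p=0$. The sum of the four index forms does not depend on the orthonormal basis of $\HH$, so it is zero by \eqref{e:sum} with $\eps=0$.

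The minimizer from $z$ to $q$ has initial covector $dr_p-d\psi$ and length $\pi-r_p+\psi$. So it differs from the second part of $\gamma_z$ by $O(\psi+|d\psi|)$ in every $C^k$ norm. Transfer the $J_\mathbf u$ to it, with a correction of this size, so that they remain admissible, start at $K_\mathbf u(z)$ and vanish at $q$. The second variation of the length of the broken geodesic from $p$ to $q$ gives
\[
\sum_\mathbf uK_\mathbf u^2\psi\le\sum_\mathbf u\mathcal I(y_\mathbf u)+C(\psi+|d\psi|)=C(\psi+|d\psi|).
\]
On $N$ we have $v=0$, and $K_i,K_j,K_k$ are $2\xi_1,2\xi_2,2\xi_3$. By Lemma \ref{l:bony}(b), $N$ is a union of three-dimensional leaves of $V$. By invariance of domain, $\Lambda$ is open in the three-sphere $\Sp_p$. It is also closed, so $\Lambda=\Sp_p$.

Along each $\Phi(\cdot,x)$ the form $\mathcal I$ is non-negative, so by \eqref{e:sum} it vanishes on $y=\sin^2t\;e$ for $e=i,j,k$. These fields are then in its kernel. With $\mathsf W_{\alpha\beta}=W(I_\alpha X,X,X,I_\beta X)$, this says that $\sin2t\;\mathsf We$ is constant, hence zero. For $n=1$ the matrix $\mathsf W$ determines $W$. So $W=0$ on $\Sigma$.

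The Reeb fields generate an action of $\mathrm{Sp}(1)$ that preserves $W$. A shortest horizontal curve from $p$ to an orbit has $v=0$ and length at most $\pi$, so every orbit meets $\Sigma$. Thus $W=0$ everywhere. The torsion and curvature of $\nabla$ are now those of the sphere, so the universal cover is the standard $\Sp^7$. The last paragraph of Section \ref{s:concl} shows that the covering is trivial. \qed

\subsection{Proof of Theorem \ref{t:4}}
We use the quotient of the punctured group of Example \ref{ex:H} by a dilation. It is a spherical qc manifold (cf.\ \cite{SW}) diffeomorphic to $\Sp^1\times\Sp^{4n+2}$. By the formulas of \cite[Section 3]{IMV1}, the structure $e^{-2f}\eta$ has
\[
L=(\nabla^2f)_{\rm sym}+df\otimes df-\sum_\alpha(df\circ I_\alpha)\otimes(df\circ I_\alpha)-\tfrac12|\nabla f|^2g,
\]
where the right side refers to the flat structure. Let $\varrho^4=|z|^4+|w|^2$ and $f=\log\varrho+\eps|z|^2/\varrho^2$. Then $e^{-2f}\eta$ is invariant under dilations, and it suffices to compute on $\{\varrho=1\}$.

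The horizontal gradients of $|z|^2$ and $w_\alpha$ are $2z$ and $-2I_\alpha z$. Their symmetric Hessians are $2g$ and $0$. Let $g_z$ be the restriction of $g$ to $\HH z$, extended by zero. For $z\ne0$ let $X\in\HH z$ be the unit vector along $\nabla\varrho$. We obtain
\[
L=|z|^2\big(\tfrac12g+g_z-2X^\flat\otimes X^\flat\big)+\eps\big(2g+O(|z|^2)\big).
\]
By \eqref{e:Ric}, $\Ric=(4n+4)L+6L_{[3]}+\frac{2n+3}{2n}(\tr L)g$. For $\eps=0$ the smallest eigenvalue of $\Ric$ is $(9+\frac3n)|z|^2$, attained on $X$.

For $n=1$, the tensor $T^0+Sg$ of the new structure is $2L+\frac12(\tr L)g$. For $\eps=0$ its smallest eigenvalue is $|z|^2$.

In both cases the term $2\eps g$ in $L$ contributes a positive multiple of $\eps g$, and the remainder is $O(\eps|z|^2)$. So both tensors are positive definite for small $\eps>0$. \qed

\appendix
\section{Some technical facts and useful identities}\label{s:app}

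Here $X,Y,Z$ are arbitrary horizontal vectors, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\subsection{Torsion and curvature}
The following facts are due to \cite{Bi,IMV,IV}. They are collected in \cite[Sections 2 and 3]{IV}. We have $T^0_{[3]}=0$, $U_{[3]}=U$, and
\begin{equation}\label{e:tor}
\begin{gathered}
T(X,Y)=2\sum\omega_\alpha(X,Y)\xi_\alpha,\qquad T_\alpha=\tfrac14(I_\alpha T^0-T^0I_\alpha)+I_\alpha U,\\
T(\xi_i,\xi_j)=-S\xi_k-[\xi_i,\xi_j]_\D .
\end{gathered}
\end{equation}
Let $\sum\rho_\alpha I_\alpha$ be the $\mathrm{sp}(1)$-part of $R$, and put $a_\alpha(X,Y)=L(I_\alpha X,Y)-L(X,I_\alpha Y)$. Then
\begin{gather}
\Ric=(2n+2)T^0+(4n+10)U+2(n+2)Sg,\label{e:Ric}\\
\rho_\alpha(X,Y)=-a_\alpha(X,Y)-\tfrac S2\omega_\alpha(X,Y),\label{e:rho}\\
\rho_i(X,\xi_i)=-\tfrac14dS(X)+\tfrac12\big(-\rho_i(\xi_j,I_kX)+\rho_j(\xi_k,I_iX)+\rho_k(\xi_i,I_jX)\big),\label{e:rhov}\\
(n-1)\dv T^0+2(n+2)\dv U=(n-1)(2n+1)\,dS .\label{e:div}
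\end{gather}
By \cite[Theorems 2.4 and 3.1]{IV}, $[\xi_i,\xi_j]_\D$ and $R(\xi_i,X)$ are universal linear expressions in $\nabla A$. The tensor $R(\xi_i,\xi_j)$ is a universal polynomial in $A,\nabla A,\nabla^2A$ without constant term. So on a compact manifold, for unit vectors $\xi,\xi'\in V$ and $X\in\D$,
\begin{equation}\label{e:vert}
\begin{aligned}
|T(\xi,X)|&\le C|A|,&|(T-T_0)(\xi,\xi')|&\le C(|A|+|\nabla A|),\\
|R(\xi,X)|&\le C|\nabla A|,&|R(\xi,\xi')|&\le C(|A|+|\nabla A|+|\nabla^2A|).
\end{aligned}
\end{equation}

Put $I_0=\mathrm{Id}$ and $(X\wedge Y)Z=\sum_{\alpha=0}^3\big(g(I_\alpha Y,Z)I_\alpha X-g(I_\alpha X,Z)I_\alpha Y\big)$, so that $X\wedge Y\in\mathrm{sp}(n)$. The next lemma is a form of the curvature decomposition of \cite{IV}, where $L$ was introduced.

\begin{lemma}\label{l:W}
On $\D$ define $W$ by
\[
R(X,Y)=W(X,Y)+LX\wedge Y+X\wedge LY+\sum_\alpha\Big(\rho_\alpha(X,Y)I_\alpha-\tfrac12\omega_\alpha(X,Y)(T^0I_\alpha+I_\alpha T^0)\Big).
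\]
Then $W$ is an algebraic curvature tensor with values in $\mathrm{sp}(n)$. In particular $W(I_\alpha X,Y)=-W(X,I_\alpha Y)$, and the Ricci trace of $W$ over any quaternionic subspace is zero. Consequently \eqref{e:trace} holds.
\end{lemma}
\begin{proof}
We have $T^0I_\alpha+I_\alpha T^0\in\mathrm{sp}(n)$, so $W(X,Y)\in\mathrm{sp}(n)$. By the first Bianchi identity, $R(X,Y)Z$ has the same cyclic sum as $2\sum\omega_\alpha(X,Y)T_\alpha Z$. The vector $(LX\wedge Y+X\wedge LY)Z$ has the same cyclic sum as
\[
\sum_\alpha\big(2\omega_\alpha(X,Y)I_\alpha LZ+a_\alpha(X,Y)I_\alpha Z\big).
\]
By \eqref{e:rho} and the identity $2I_\alpha L-\frac S2I_\alpha-\frac12(T^0I_\alpha+I_\alpha T^0)=2T_\alpha$, the cyclic sum of $W(X,Y)Z$ vanishes. The two properties of $W$ are standard for hyperk\"ahler curvature tensors. In the notation of \eqref{e:trace}, the remaining terms have trace $mL(Z,Z')+(\tr_\C L)g(Z,Z')$.
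\end{proof}

\subsection{Bianchi identities}\label{s:bianchi}
Let $n\ge2$, and put $\mu_{\alpha\beta}=\rho_\alpha(\xi_\beta,\cdot)-\frac14\delta_{\alpha\beta}\,dS$. By \eqref{e:rho}, the $\mathrm{sp}(1)$-part of the second Bianchi identity is
\begin{equation}\label{e:drho}
\sum_{(X,Y,Z)}(\nabla_Za_\alpha)(X,Y)=2\sum_{(X,Y,Z)}\sum_\beta\omega_\beta(X,Y)\mu_{\alpha\beta}(Z),
\end{equation}
where the outer sums are cyclic. Fix a quaternionic line with orthonormal basis $Y_1,\dots,Y_4$. For $Z$ orthogonal to it and $\alpha=0,\dots,3$, put $\varphi_\alpha(Z)=\sum_l(\nabla_{Y_l}A)(I_\alpha Y_l,Z)$. For a symmetric form $F$ let
\[
\Div F=m\dv F+12\dv F_{[3]}-(m+3)\,d\tr F .
\]

\begin{lemma}\label{l:bianchi}
We have $\Div A=0$ and $\sum_l(\nabla_ZA)(Y_l,Y_l)=\varphi_0(Z)$. Moreover
\begin{equation}\label{e:mu}
\begin{gathered}
4\mu_{ii}(Z)=-\varphi_i(I_iZ),\qquad4\mu_{ij}(Z)=\varphi_k(Z)-\varphi_j(I_iZ),\\
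4\mu_{ji}(Z)=-\varphi_k(Z)-\varphi_i(I_jZ).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
The first identity is \eqref{e:div} written in terms of $A$. Evaluate \eqref{e:drho} on $(Y_l,I_\beta Y_l,Z)$ and sum over $l$. For $\alpha\ne\beta$ this gives the formulas for $\mu_{ij}$ and $\mu_{ji}$. For $\alpha=\beta$ it gives
\[
4\mu_{ii}(Z)=\sum_l(\nabla_ZA)(Y_l,Y_l)-\varphi_0(Z)-\varphi_i(I_iZ).
\]
On the other hand, inserting the formula for $\mu_{ij}$ in \eqref{e:rhov} gives $4\mu_{ii}(Z)=-\varphi_i(I_iZ)$.
\end{proof}

\begin{lemma}\label{l:nablaA}
There is a constant $C_n$ such that $|\nabla_\D A|\le C_n|\nabla_\D E|$.
\end{lemma}
\begin{proof}
For $n\ge3$ the map $F\mapsto E[F]$ is injective. Let $n=2$. It suffices to show that a tensor $Z\mapsto F_Z$ vanishes if it satisfies $E[F_Z]=0$ and the first two identities of Lemma \ref{l:bianchi}, with $F_Z$ in place of $\nabla_ZA$.

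Each $F_Z$ is trace-free and $I_\alpha$-invariant. So for unit vectors $X$ and $Y\perp\HH X$ we have $F_Z(X,X)=-F_Z(Y,Y)$. Let $\lambda=F_X(X,X)$. The second identity gives $\sum F_{Y_l}(Y_l,X)=-4\lambda$, and then the first gives $\lambda-4\lambda=0$. Hence $F_Z(X,X)=0$ for $Z\in\HH X$. For $Z\in\HH Y$ we have $F_Z(X,X)=-F_Z(Y,Y)=0$. So $F=0$.
\end{proof}

\begin{lemma}\label{l:alg}
Let $X$ be a unit vector, and let $F$ be a symmetric form with $E[F](X,\cdot)=0$ and $F|_{\C\times\C}=0$. If $F(I_\alpha X,Y)=F(X,I_\alpha Y)$ for all $Y\in\C$ and all $\alpha$, then $F$ is supported on $\B$.
\end{lemma}
\begin{proof}
For $Y\in\C$ we have $F_{[3]}(X,Y)=-\frac12F(X,Y)$. So $0=E[F](X,Y)=(1+\frac2m)F(X,Y)$, and the $\HH X\times\C$ block of $F$ vanishes. On $\HH X$ we have $F=E[F]-\frac1m(\tr_\C F)g=E[F]$.
\end{proof}

\subsection{The maximum principle}
We use the following results of Bony \cite{Bo}; see also \cite{Re}.

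\begin{lemma}\label{l:bony}
Let $K,K_1,\dots,K_N$ be smooth vector fields on a manifold.
\begin{itemize}
\item[(a)] Suppose that through each point $z$ of a closed set there is a $C^1$ curve in the set with velocity $K(z)$. Then the set is invariant under the flow of $K$.
\item[(b)] If $\psi\ge0$ is smooth and $\sum K_j^2\psi\le C(\psi+|d\psi|)$, then the zero set of $\psi$ is invariant under the flow of each $K_j$.
\end{itemize}
\end{lemma}

\end{document}
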